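\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,fullpage,graphicx}
\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}\!\left({#1}\right)}}
\newcommand{\len}{\mathrm{len}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}

\begin{document}

\title{Tight Bounds for Adaptive Prefix Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns how many bits an adaptive prefix coder needs, beyond \((H + 1) n\), for a string of length $n$ and empirical entropy $H$ over an alphabet of size $\sigma$. The best previous bounds on this excess were $\Oh{\sigma \log^{5 / 2} n}$ with constant time per character and $\Oh{\sigma \log n}$ with slower algorithms. We show that, for \(2 \leq \sigma \leq n\), the optimal worst-case excess is
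\[\sigma \log \min \left( \sigma, \log (2 n / \sigma) \right) \pm \Oh{\sigma}\,.\]
We first give an algorithm that achieves this bound without knowing $n$, encoding and decoding each character in constant worst-case time. We then prove the matching lower bound for all deterministic coders, however slow. In particular, \((H + 1) n + o (n)\) bits suffice if and only if \(\sigma = o (n)\). More generally, for every $n$ and $\sigma$, our bounds match to within a constant number of bits per distinct character in the string.
\end{abstract}

\section{Introduction} \label{sec:intro}

An adaptive prefix coder must commit to a prefix code for the whole alphabet before it sees each character, and it can base that code only on the characters it has already encoded. The decoder, which has recovered the same characters, can therefore build the same code. Suppose the input is a string \(s [1..n]\) over an alphabet of size \(\sigma \geq 2\), that $s$ contains $d$ distinct characters, and that $H$ is the entropy of their normalized frequencies. (All our logarithms are binary and all our coders are deterministic.) We would like both to minimize the worst-case length of the encoding in terms of $H$ and to spend only constant time on each character.

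The first solutions maintained Huffman codes. If $r$ is the redundancy of a Huffman code for $s$ and $\sigma$ is small enough, then the algorithm of Faller~\cite{Fal73}, Gallager~\cite{Gal78} and Knuth~\cite{Knu85} uses at most \((H + 2 + r) n + o (n)\) bits~\cite{MLP99}, and Vitter's~\cite{Vit87} uses at most \((H + 1 + r) n + o (n)\). Gagie~\cite{Gag07} switched to Shannon codes~\cite{Sha48} and proved a bound of \((H + 1) n + \Oh{\sigma \log n}\), and Karpinski and Nekrich~\cite{KN09} sped up his algorithm using canonical codes~\cite{SK64}. Theorem~2.6 of Gagie's thesis~\cite{Gag09}, based on work with Nekrich, says that \((H + 1) n + o (n)\) bits and constant worst-case time per character are achievable together when \(\sigma = o (n / \log^3 n)\). Gagie and Nekrich's paper~\cite{GN09} extends this to \(\sigma = o (n / \log^{5 / 2} n)\), with $n$ given in advance, and as far as we know that is still the strongest result of its kind. A later algorithm by Gagie~\cite{Gag22} is simpler but needs \(\sigma = o (n^{1 / 2} / \log n)\). Table~\ref{tab:bounds} lists the bounds for adaptive Shannon coding.

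\begin{table}[ht]
\caption{Times per character, and the number of bits used beyond \((H + 1) n\), for \(\sigma \leq n\). The times in the last two rows are amortized and the other upper bounds are worst-case.}
\label{tab:bounds}
\bigskip
\resizebox{\textwidth}{!}
{\begin{tabular}{r|ccc}
& Encoding & Decoding & Excess\\
\hline \rule{0ex}{3ex}
Lower bound (this paper) & any & any & \(\sigma \log \min (\sigma, \log (2 n / \sigma)) - \Oh{\sigma}\)\\[1ex]
Upper bound (this paper) & $\Oh{1}$ & $\Oh{1}$ & \(\sigma \log \min (\sigma, \log (2 n / \sigma)) + \Oh{\sigma}\)\\[1ex]
Gagie and Nekrich~\cite{GN09} & $\Oh{1}$ & $\Oh{1}$ & $\Oh{\sigma \log^{5 / 2} n}$\\[1ex]
Gagie~\cite{Gag09} & $\Oh{1}$ & $\Oh{1}$ & $\Oh{\sigma \log^3 n}$\\[1ex]
Karpinski and Nekrich~\cite{KN09} & $\Oh{1}$ & $\Oh{\log (H + 2)}$ & $\Oh{\sigma \log^2 n}$\\[1ex]
Gagie~\cite{Gag07} & $\Oh{H + 1}$ & $\Oh{H + 1}$ & $\Oh{\sigma \log n}$
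\end{tabular}}
\end{table}

The known lower bounds~\cite{Gag09,GN09} show that the term \((H + 1) n\) cannot be reduced, but they leave the excess open. A natural guess is that it should be the usual price of learning a distribution. Even an arithmetic coder must use \(n H + \frac{\sigma - 1}{2} \log (n / \sigma) \pm \Oh{\sigma}\) bits in the worst case when \(\sigma = o (n)\)~\cite{OS04,SW12}, and rounding the codewords' lengths can cost a further bit per character. It turns out that an adversary cannot make us pay both prices in full. Let
\[\rho (n, \sigma, d) = d \log \frac{\sigma}{d} + d \log \min \left( d, \log \frac{2 n}{d} \right)\,.\]
We prove the following, with absolute constants in the asymptotic notation and no assumption about the relative sizes of $n$ and $\sigma$:
\begin{enumerate}
\item[(a)] We can encode $s$ in at most \((H + 1) n + \rho (n, \sigma, d) + \Oh{d}\) bits, knowing neither $n$ nor $d$, with $\Oh{1}$ worst-case time to encode and decode each character (Theorem~\ref{thm:upper}).
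\item[(b)] For every \(d \leq \min (n, \sigma)\), every adaptive prefix coder uses at least \((H + 1) n + \rho (n, \sigma, d) - \Oh{d}\) bits on some string of length $n$ with at most $d$ distinct characters (Theorem~\ref{thm:lower}).
\end{enumerate}
The bounds in Table~\ref{tab:bounds} follow by maximizing over $d$. For example, the optimal excess is $\Oh{1}$ when $\sigma$ is constant and \(\sigma \log \log n \pm \Oh{\sigma}\) when \(\sigma = \lceil n^{1 / 2} \rceil\). We note that $\Oh{\sigma \log \log (n / \sigma)}$ bits are also enough to store an optimal \emph{static} prefix code~\cite{GNNO15}, but computing that code takes a preliminary pass over $s$.

We work on a RAM with multiplication and words of \(w \geq \log (n + \sigma)\) bits, which can read or write a word in constant time. As in~\cite{Gag09,GN09}, the decoder looks $\Oh{w}$ bits ahead, padding the encoding if necessary. Our algorithm uses $\Oh{\sigma + w^2}$ words, which it initializes in proportional time before reading $s$.

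\section{Algorithm} \label{sec:algorithm}

We keep two sets of codeword lengths. The \emph{long} lengths come from slightly underestimating the characters' probabilities and always satisfy Kraft's inequality; they are essentially those of Gagie's dynamic Shannon code~\cite{Gag07}, and we keep them current with a queue as he did. The \emph{short} lengths come from slightly overestimating the probabilities, and we use them whenever they happen to satisfy Kraft's inequality too. The idea of shortening a Shannon code as far as that inequality allows appears, for static codes, in work by Drmota and Szpankowski~\cite{DS04}.

\subsection{Choosing the lengths}

By \emph{time} $t$ we mean the moment when we have processed \(s [1..t]\). Let $d_t$ be the number of distinct characters seen by then and let $c_a$ be the current frequency of character $a$. For \(c \geq 1\), let \(\len (c, T)\) be the smallest integer \(\ell \geq 0\) with \(c\,2^\ell \geq T\). To \emph{refresh} a character $a$ at time $t$, we set its short and long lengths to
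\[\ell_a^- = \len (c_a, t - 2 d_t) \qquad \mbox{and} \qquad \ell_a^+ = \len (c_a, t + 9 d_t)\,.\]
After encoding \(s [t]\) we increment its frequency, append it to a queue if it is new, and refresh it. We then move the character at the front of the queue to the back and refresh that one as well.

\begin{lemma} \label{lem:fresh}
At any time \(t \geq 1\), for each character $a$ already seen there are $T^-$ and $T^+$ such that \(\ell_a^- = \len (c_a, T^-)\), \(\ell_a^+ = \len (c_a, T^+)\),
\[t - 3 d_t \leq T^- \leq t - d_t \qquad \mbox{and} \qquad t + 4 d_t \leq T^+ \leq t + 9 d_t\,.\]
\end{lemma}

\begin{proof}
Suppose $a$ last joined the back of the queue at time $t''$ and was last refreshed at time \(t' \geq t''\). Its frequency has not changed since $t'$. The queue held $d_{t''}$ characters at time $t''$, so \(t - t' \leq t - t'' < d_{t''} \leq d_{t'}\). Hence \(d_{t'} \leq d_t \leq d_{t'} + t - t' < 2 d_{t'}\), and \(T^- = t' - 2 d_{t'}\) and \(T^+ = t' + 9 d_{t'}\) satisfy the bounds.
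\end{proof}

We encode a character's first occurrence as an escape codeword followed by the character's \(\lceil \log \sigma \rceil\)-bit index in the alphabet. Somewhat as in PPM~\cite{Mof90}, the escape gets shorter as new characters arrive, but we count only recent arrivals. We say position $i$ is in \emph{phase} \(\lceil \log i \rceil\). At time $t$, let $L$ be the phase of position \(t + 1\) and let $k$ be the number of first occurrences at earlier positions in that phase. In both sets of lengths, we give the escape length
\[L - \lfloor \log (k + 1) \rfloor\,.\]
We encode \(s [t + 1]\) using the short lengths if they satisfy Kraft's inequality (with the escape included), and using the long lengths otherwise. At time 0 there is only the escape, with length 0.

\begin{lemma} \label{lem:kraft}
The long lengths always satisfy Kraft's inequality. If the short lengths do not, then
\[\sum_a 2^{- \ell_a^-} \geq 1 - k\,2^{- L}\,,\]
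where the sum is over the characters already seen.
\end{lemma}

\begin{proof}
Assume \(t \geq 1\). The escape contributes at most \((k + 1) 2^{- L}\) to the Kraft sum. Since phase $L$ has $2^{L - 1}$ positions, \(k \leq d_t\) and \(2^L > t\), this is at most
\[\min \left( \frac{1}{2}, \frac{2 d_t}{t} \right) \leq \frac{4 d_t}{t + 4 d_t}\,.\]
By Lemma~\ref{lem:fresh}, the other long lengths contribute at most \(\sum_a c_a / (t + 4 d_t) = t / (t + 4 d_t)\). This proves the first claim. Also by Lemma~\ref{lem:fresh}, each \(\ell_a^- \leq L\), so \(\sum_a 2^{- \ell_a^-}\) is a multiple of $2^{- L}$. If the short lengths violate Kraft's inequality then this sum is strictly greater than \(1 - (k + 1) 2^{- L}\), which proves the second claim.
\end{proof}

\subsection{Maintaining the codes}

Only $\Oh{1}$ lengths change per character, but we need each change to take effect immediately and we cannot waste any code space. The constant-time coders in~\cite{Gag09,GN09} delay their updates, and the coder in~\cite{GKN09} maintains a canonical code exactly but spends doubly logarithmic time on partial sums. We first show how to maintain a canonical code in constant time when few codewords share a length. We pack small partial sums into words (cf.~\cite{RRR01}) and use two of Fredman and Willard's techniques~\cite{FW93}: in constant time we can find a word's most significant 1, and we can find the rank of an integer among sorted integers packed into $\Oh{1}$ words with a spare bit each.

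\begin{lemma} \label{lem:few}
Consider a set of items, each with an integer length of absolute value $\Oh{w}$, such that $\Oh{w}$ items have any one length. Using $\Oh{w^2}$ words, we can insert an item, delete an item or report the Kraft sum $K$ in $\Oh{1}$ worst-case time. Whenever \(K \leq 1\), we can also encode and decode in $\Oh{1}$ worst-case time with a prefix code having the given lengths.
\end{lemma}

\begin{proof}
We keep the $n_j$ items of length $j$ in an array, filling the hole left by a deletion with the last item, and each item records its index. We store \(K = \sum_j n_j 2^{- j}\) exactly, in $\Oh{w}$ bits, and keep a bit vector marking the lengths in use. Let \(F_j = \sum_{i < j} n_i 2^{- i}\), which is a multiple of $2^{- j}$. When \(K \leq 1\), the item of length $j$ with index \(p \geq 0\) has as its codeword the $j$-bit representation of \(2^j F_j + p\). This is a prefix code because the intervals \([F_j + p 2^{- j}, F_j + (p + 1) 2^{- j})\) are disjoint.

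Fix \(g = \Oh{\log w}\) such that $2^g$ is more than twice the bound on the $n_j$. Then, for every $j$,
\begin{equation} \label{eq:tail}
0 \leq K - F_j < 2^{g - j}\,.
\end{equation}
We divide the lengths into chunks \([j_0, j_0 + g)\), where $j_0$ is a multiple of $g$. For each chunk we store the integers \(2^{j_0 + g} (F_j - F_{j_0})\) for \(j_0 \leq j \leq j_0 + g\). By~\eqref{eq:tail} they are less than $2^{2 g}$, so we can pack them into $\Oh{g^2}$ bits and thus $\Oh{1}$ words. An insertion or deletion affects only one chunk, where it changes a suffix of the integers by the same power of 2. We do this by adding or subtracting a shifted and masked constant.

By~\eqref{eq:tail} again, \(K - (F_{j_0 + g} - F_{j_0})\) lies in \([F_{j_0}, F_{j_0} + 2^{- j_0})\), so rounding it down to a multiple of $2^{- j_0}$ gives $F_{j_0}$. Therefore we can compute any $F_j$, and so any codeword, in $\Oh{1}$ time.

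To decode, we read the next $\Oh{w}$ bits as a binary fraction $x$ and look for the $j$ with \(F_j \leq x < F_{j + 1}\). Let $b$ be the integer with \(2^{- b - 1} < K - x \leq 2^{- b}\). Since \(K - x \leq K - F_j < 2^{g - j}\), we have \(j \leq b + g\). If a length \(j' > j\) is in use, then \(K - x > K - F_{j + 1} \geq 2^{- j'}\), so \(j' > b\). It follows that either \(b < j \leq b + g\), or $j$ is the largest length in use that is at most $b$, which we can find from the bit vector. This leaves at most three chunks, and we choose the one with \(F_{j_0} \leq x < F_{j_0 + g}\). The rank of \(\lfloor 2^{j_0 + g} (x - F_{j_0}) \rfloor\) among that chunk's integers gives us $j$, and then \(p = \lfloor 2^j (x - F_j) \rfloor\).
\end{proof}

To handle many items of the same length, we group them into bundles whose sizes are powers of 2. We stagger the merging of bundles, as carries are staggered in a redundant binary counter~\cite{CK77}.

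\begin{lemma} \label{lem:many}
We can support the operations in Lemma~\ref{lem:few} for any set of at most \(\sigma + 1\) items with non-negative lengths in $\Oh{w}$, using $\Oh{1}$ worst-case time per operation and $\Oh{\sigma + w^2}$ words.
\end{lemma}

\begin{proof}
As before, we keep the $n_\ell$ items of length $\ell$ in an array indexed from 0. A \emph{block} is a range of indices \([q 2^i, (q + 1) 2^i)\) with integers \(i, q \geq 0\), and it is \emph{ready} if $n_\ell$ is at least its threshold, \((q + 1) 2^i + \lfloor 2^{i - 1} \rfloor\). A block's threshold is strictly greater than those of its two halves. We call the maximal ready blocks \emph{bundles}; they partition \([0, n_\ell)\).

When $n_\ell$ increases by 1, one block of size 1 becomes ready. At most one larger block becomes ready, because the least significant 1 of a threshold \((q + 1) 2^i + 2^{i - 1}\) determines $i$ and hence $q$; that block replaces its two halves as a bundle. Thus $\Oh{1}$ bundles change and we can find them in $\Oh{1}$ time. Decreasing $n_\ell$ reverses these steps.

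A bundle \([q 2^i, (q + 1) 2^i)\) is ready and the block of size $2^{i + 1}$ containing it is not, so \((q + 1) 2^i \leq n_\ell < (q + 3) 2^i\). Therefore there are at most two bundles for each $\ell$ and $i$, and we can store the bundles in a table indexed by $\ell$, $i$ and the parity of $q$. Moreover, any index $p$ in the bundle satisfies \(2^{i - 1} < n_\ell - p < 3 \cdot 2^i\), so we can find the bundle containing $p$ by testing $\Oh{1}$ values of $i$.

We store each bundle of $2^i$ items of length $\ell$ as a single item of length \(\ell - i\) in the data structure from Lemma~\ref{lem:few}. This preserves the Kraft sum, and only $\Oh{w}$ bundles have any one length. An item's codeword is its bundle's codeword followed by its $i$-bit offset in the bundle, so encoding and decoding take $\Oh{1}$ time.

Finally, we store the $\Oh{w}$ arrays in pages of \(\Theta (1 + \sigma / w)\) words, taken from a common free list. Each array has a directory of $\Oh{w}$ pointers and at most one partly filled page, so the total space is $\Oh{\sigma + w^2}$ words.
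\end{proof}

All our lengths are $\Oh{\log n}$ and we can evaluate $\len$ in constant time from the most significant 1s of its arguments. The encoder and decoder each keep one instance of Lemma~\ref{lem:many} for the short lengths and one for the long lengths, and they perform identical updates. This gives us the following lemma.

\begin{lemma} \label{lem:time}
Our algorithm encodes and decodes each character in $\Oh{1}$ worst-case time and uses $\Oh{\sigma + w^2}$ words.
\end{lemma}

\section{Analysis} \label{sec:analysis}

Let \(\lambda = \log e\). Our analysis uses a potential based on the function
\[E (c, v) = c \log (v / c) + \lambda c\,,\]
where $c$ stands for a frequency and $v$ for an estimate of the time. Notice that \(\sum_a E (c_a, v) - \lambda v\) is $t$ times the entropy of \(s [1..t]\) when \(v = t\), and that \(\partial E / \partial c = \log (v / c)\) is the ideal codeword length. Because $E$ is concave, however, incrementing $c$ increases $E$ by \(\Theta (1 / c)\) less than that, and these shortfalls can add up to \(\Theta (\log n)\) per distinct character. They hurt us only when rounding also costs nearly a whole bit, which happens when \(v / c\) is close to a power of 2. There we replace $E$ by its tangent plane.

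For real numbers \(c, v > 0\) and \(u \geq 0\), let
\[h = \left\lceil \log \frac{v}{c} \right\rceil, \qquad
y = v 2^{- h}, \qquad
\delta = c - y, \qquad
W = \min \left( \frac{y}{4}, \frac{u y}{v} + 1 \right),\]
so \(0 \leq \delta < y\). (We allow $h$ to be negative.) We define
\[B = h c + \lambda y - \max (\delta - W, 0) \qquad \mbox{and} \qquad P (c, v, u) = \max (E, B)\,,\]
with \(P (0, v, u) = 0\).

\begin{lemma} \label{lem:potential}
For \(c > 0\), the function $P$ is continuous, non-decreasing in $u$ and piecewise differentiable in $c$ and in $v$. Furthermore,
\begin{enumerate}
\item[(i)] \(0 \leq P - E \leq W\);
\item[(ii)] \(\partial P / \partial c \geq h - 1\), and \(\partial P / \partial c = h\) when \(\delta < W\);
\item[(iii)] \(\partial P / \partial v \geq (\lambda / v) \max (y, c - W)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(\varphi (x) = (1 + x) \log (1 + x) - \lambda x\), so that
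\[B - E = y\,\varphi (\delta / y) - \max (\delta - W, 0)\,.\]
Since \(\varphi (0) = 0\), \(\varphi' (x) = \log (1 + x)\) and \(\varphi (1) = 2 - \lambda < 0.56\), we have \(0 \leq \varphi (x) \leq 0.56 x\) on \([0, 1]\). If \(\delta \leq W\), then \(P = B = h c + \lambda y\) and \(B - E \leq 0.56 W\). If \(\delta > W\), then \(B - E \leq W - 0.44 \delta\). This proves (i), and shows that \(P = B\) only if \(\delta \leq W / 0.44 < 0.57 y\).

The value of $h$ changes only where \(v / c\) is a power of 2. On one side of such a point $\delta$ tends to 0, so \(P - E\) tends to 0; on the other side \(\delta / y\) tends to 1, so \(P = E\). Thus $P$ is continuous, and it is piecewise differentiable because $E$ and $B$ are piecewise analytic. It is non-decreasing in $u$ because $W$ is.

For (ii), notice \(\partial E / \partial c = \log (v / c) > h - 1\), while \(\partial B / \partial c\) is $h$ when \(\delta < W\) and \(h - 1\) when \(\delta > W\).

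For (iii), if \(P = E\) then the derivative is \(\lambda c / v\), and \(c \geq \max (y, c - W)\). If \(\delta < W\) then it is \(\lambda y / v\), and \(y = c - \delta > c - W\). In the remaining case \(P = (h - 1) c + (\lambda + 1) y + W\) and \(c < 1.57 y\). For fixed $h$, $W$ is non-decreasing in $v$, so the derivative is at least \((\lambda + 1) y / v > \lambda c / v\).
\end{proof}

Let \(u_t = 12 d_t\) and \(v_0 = 1 / 2\) and, for \(1 \leq t < n\), let
\[v_t = \left\{ \begin{array}{ll}
\max (v_{t - 1},\ t / 2,\ t - 13 d_t) & \mbox{if we encode \(s [t + 1]\) with the short lengths,}\\[1ex]
\max (v_{t - 1},\ t / 2,\ t - 3 d_t) & \mbox{if we encode it with the long lengths.}
\end{array} \right.\]
These values appear only in the analysis. For \(t \geq 1\) we have \(t / 2 \leq v_t \leq t\) and, by Lemma~\ref{lem:fresh}, each character $a$ already seen has length \(\len (c_a, T)\) in the code we use, for some \(T \leq v_t + u_t\). That length $\ell$ is positive, because the code also contains the escape, so
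\begin{equation} \label{eq:length}
c_a 2^{\ell - 1} < v_t + u_t\,.
\end{equation}

Our potential is
\[\Phi = \sum_a P (c_a, v, u) - \lambda v\,.\]
We start with all the frequencies 0, \(u = 0\) and \(v = 1 / 2\). For $t$ from 0 to \(n - 1\), we first raise $u$ to $u_t$, then raise $v$ continuously to $v_t$, and then increment the frequency of \(s [t + 1]\). We write $k_L$ for the total number of first occurrences in phase $L$, so \(\sum_L k_L = d\).

\begin{lemma} \label{lem:raising}
Raising $u$ and $v$ decreases $\Phi$ by at most \(14 \lambda d\) in total.
\end{lemma}

\begin{proof}
Raising $u$ never decreases $\Phi$. Consider a value through which $v$ passes at time $t$. Let $h_a$, $y_a$ and $W_a$ be the values of $h$, $y$ and $W$ for a character $a$ already seen, and let \(Y = \sum_a y_a\). By Lemma~\ref{lem:potential}(iii),
\[\frac{\partial \Phi}{\partial v} \geq \frac{\lambda}{v} \left( \max \Bigl( Y,\ t - \sum_a W_a \Bigr) - v \right)\,.\]
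By the definition of $v_t$, at least one of the following three cases applies.

First, suppose \(v \leq t - 13 d_t\). Either \(Y \geq v\) or
\[\sum_a W_a \leq u_t Y / v + d_t \leq 13 d_t \leq t - v\,.\]
Either way \(\partial \Phi / \partial v \geq 0\).

Second, suppose we use the long lengths and \(v \leq t - 3 d_t\). By Lemma~\ref{lem:fresh} each \(\ell_a^- \geq h_a\) and so, by Lemma~\ref{lem:kraft},
\[Y / v = \sum_a 2^{- h_a} \geq \sum_a 2^{- \ell_a^-} \geq 1 - k_L 2^{- L}\,,\]
where $L$ is the phase of position \(t + 1\). Hence \(\partial \Phi / \partial v \geq - \lambda k_L 2^{- L}\). Since $v$ never decreases and \(v \leq t < 2^L\), this case costs at most \(\lambda k_L\) during phase $L$ and at most \(\lambda d\) overall.

Third, suppose \(t - 13 d_t < v \leq t / 2\). Then \(t / 2 < 13 d_t\), so \(v < 13 d\). Since we always have \(\partial \Phi / \partial v \geq - \lambda\), this case costs at most \(13 \lambda d\) overall.
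\end{proof}

\begin{lemma} \label{lem:repeat}
Suppose \(s [t + 1]\) has occurred before and we encode it as $\ell$ bits. Then incrementing its frequency increases $\Phi$ by at least \(\ell - 8\). For all but $\Oh{d}$ such values of $t$, it increases $\Phi$ by at least \(\ell - 1\).
\end{lemma}

\begin{proof}
Let \(c \geq 1\) be the frequency before the increment, let \(v = v_t\) and \(u = u_t\), and let $h$, $y$, $\delta$ and $W$ be the corresponding values. By Lemma~\ref{lem:potential}(ii), the increase is at least \(\log (v / (c + 1)) - 1 \geq \log (v / c) - 2\). Since \(u \leq 12 t \leq 24 v\), inequality~\eqref{eq:length} gives \(\ell < \log (v / c) + 6\). This proves the first claim.

There are at most \(15 d\) values of $t$ with \(c < 16\). If \(v < 8 u\) then \(t / 2 < 96 d\), which holds for at most \(192 d\) values of $t$. We can therefore assume \(c \geq 16\) and \(v \geq 8 u\). Then \(y > 8\) and \(W = u y / v + 1 \leq y / 4\).

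If \(\ell \geq h + 1\), then \(c 2^h \leq c 2^{\ell - 1} < v + u < 2 v \leq c 2^{h + 1}\) by~\eqref{eq:length}. It follows that \(\ell = h + 1\) and \(c < y + u y / v\), so \(\delta + 1 < W\). By Lemma~\ref{lem:potential}(ii), the derivative of $P$ is $h$ throughout \([c, c + 1]\), and the increase is exactly \(\ell - 1\).

If \(\ell \leq h\), then it suffices to show that the derivative is at least \(h - 1\) throughout \([c, c + 1]\). At points less than \(2 y\) this is immediate from Lemma~\ref{lem:potential}(ii). At the other points, $h$ is replaced by \(h - 1\) and $y$ by \(2 y\); the new value of $\delta$ is less than 1 and the new value of $W$ is at least 1, so the derivative is exactly \(h - 1\).
\end{proof}

\begin{lemma} \label{lem:first}
The first occurrences in $s$ take at most \(\rho (n, \sigma, d) + \Oh{d}\) more bits in total than the amount by which their increments increase $\Phi$.
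\end{lemma}

\begin{proof}
Suppose \(s [t + 1]\) is the $j$th first occurrence in phase $L$. If \(t \geq 1\), then we encode it as
\[L - \lfloor \log j \rfloor + \lceil \log \sigma \rceil \leq \log t + \log (\sigma / j) + 3\]
bits, and $\Phi$ increases by at least \(E (1, v_t) = \log v_t + \lambda > \log t\). If \(t = 0\), then we use \(\lceil \log \sigma \rceil\) bits and $\Phi$ increases by at least \(\lambda - 1 > 0\). Since \(d! \geq (d / e)^d\), the total difference is at most
\[\sum_L \sum_{j = 1}^{k_L} \log \frac{\sigma}{j} + 3 d
\leq d \log \frac{\sigma}{d} + \log M + \Oh{d}\,,
\qquad \mbox{where} \quad M = \frac{d!}{\prod_L k_L!}\,.\]
Clearly \(\log M \leq d \log d\), so it remains to show \(\log M \leq d \log J + \Oh{d}\) for \(J = \log (2 n / d)\).

Let \(L_0 = \lceil \log d \rceil\); there are at most $J$ phases after phase $L_0$. Let \(\pi_L = 2^{L - L_0 - 2}\) for \(0 \leq L \leq L_0\) and \(\pi_L = 1 / (2 J)\) for the later phases. These weights sum to at most 1, so \(M \prod_L \pi_L^{k_L} \leq 1\) by the Multinomial Theorem. Since \(k_L \leq 2^L\),
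\[\log M \leq \sum_{L \leq L_0} 2^L (L_0 - L + 2) + d \log (2 J) = d \log J + \Oh{d}\,. \qedhere\]
\end{proof}

We can now bound the length of the whole encoding.

\begin{theorem} \label{thm:upper}
Without knowing $n$ or $d$, we can encode $s$ in at most
\[(H + 1) n + d \log \frac{\sigma}{d} + d \log \min \left( d, \log \frac{2 n}{d} \right) + \Oh{d}\]
bits with an adaptive prefix coder that takes $\Oh{1}$ worst-case time to encode and decode each character.
\end{theorem}

\begin{proof}
The time bound is Lemma~\ref{lem:time}. Initially \(\Phi = - \lambda / 2\) so, by Lemmas~\ref{lem:raising}, \ref{lem:repeat} and~\ref{lem:first}, the encoding is at most \(n + \rho (n, \sigma, d) + \Oh{d}\) bits longer than the final value of $\Phi$. At the end \(v = v_{n - 1} \geq n / 4\) and \(u \leq 12 d\), so \(\sum_a W_a \leq u n / v + d \leq 49 d\). By Lemma~\ref{lem:potential}(i) and the inequality \(\log x \leq \lambda (x - 1)\), the final value is
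\[\Phi \leq \sum_a E (c_a, v) - \lambda v + 49 d
= n H + n \log \frac{v}{n} + \lambda (n - v) + 49 d
\leq n H + 49 d\,. \qedhere\]
\end{proof}

\section{Lower bound} \label{sec:lower}

The adversaries in~\cite{Vit87,Gag09,GN09} repeatedly present a character whose codeword is a bit too long. Ours does the same whenever it can, comparing the coder's codewords to those of a fixed target code. When it cannot, the coder has little code space left for unseen characters, so the adversary presents one of them. We choose a target code whose leaves are spread over about \(\log (n / d)\) different scales, so that each new character deserves a fairly large share of the space that remains.

\begin{lemma} \label{lem:target}
For any integers \(m \geq J \geq 1\) there are non-negative integers \(h_1, \ldots, h_m\) such that, writing \(\eta_j = \sum_{i > j} 2^{- h_i}\), we have \(\eta_0 = 1\) and, for \(1 \leq j \leq m\),
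\[\eta_{j - 1} \leq \frac{8 m}{J}\,2^{- h_j} \qquad \mbox{and} \qquad 2^{- h_j} \geq \frac{J\,2^{- J}}{4 m}\,.\]
\end{lemma}

\begin{proof}
Divide \(1, \ldots, m\) into $J$ non-empty groups of consecutive indices, each of size at most \(\lceil m / J \rceil \leq 2 m / J\). Give the $g$th group weight $2^{- g}$ for \(g < J\) and give the last group weight $2^{- (J - 1)}$. Share each group's weight among its members by halving it along a balanced binary tree, and let $2^{- h_j}$ be the share of index $j$. Each member gets at least a \(J / (4 m)\) fraction of its group's weight. The first inequality holds because a group and all the later ones together weigh at most twice as much as that group, and the second because each group weighs at least $2^{- J}$.
\end{proof}

\begin{lemma} \label{lem:adversary}
Let \(1 \leq m \leq \min (n, \sigma - 1)\). For every adaptive prefix coder there is a string of length $n$ with exactly $m$ distinct characters that it encodes as at least \((H + 1) n + \rho (n, \sigma, m) - \Oh{m}\) bits.
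\end{lemma}

\begin{proof}
Let \(N = n / m\) and \(J = \max \left( 1, \min (m, \lfloor (\log N) / 2 \rfloor) \right)\), so \(J \geq \min (m, \log (2 N)) / 5\). Apply Lemma~\ref{lem:target}. We write $a_i$ for the $i$th distinct character the adversary presents, call $h_i$ its \emph{target}, and let $j$ be the number of distinct characters presented so far.

The first stage lasts as long as more than \(m - j\) positions remain. If some $a_i$ with \(i \leq j\) currently has a codeword of length at least \(h_i + 1\), then the adversary presents it. Otherwise, \(a_1, \ldots, a_j\) contribute at least \(1 - \eta_j\) to the Kraft sum, so the \(\sigma - j \geq 1\) unseen characters contribute at most $\eta_j$. This means \(\eta_j > 0\), so \(j < m\), and some unseen character has a codeword of length at least
\[\log \frac{\sigma - j}{\eta_j} \geq (h_{j + 1} + 1) + \log (\sigma - j) - \log \frac{16 m}{J}\,.\]
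The adversary presents that character as $a_{j + 1}$.

The second stage starts when exactly \(r = m - j\) positions remain; possibly \(r = 0\). For each of them, the adversary presents an unseen character with a longest codeword. By Kraft's inequality that codeword has length at least \(\log (\sigma - j)\), for the current value of $j$.

Let $S$ be the sum of the targets of the \(n - r\) characters presented in the first stage, counting repetitions. The geometric mean of \(\sigma, \sigma - 1, \ldots, \sigma - m + 1\) is at least \((\sigma!)^{1 / \sigma} \geq \sigma / e\), so the length of the encoding is at least
\begin{equation} \label{eq:encoding}
S + n - r + m \log \frac{\sigma}{e} - (m - r) \log \frac{16 m}{J}\,.
\end{equation}

On the other hand, \(n H \leq \sum_{i = 1}^n \log (1 / q (s [i]))\) for any probability distribution $q$. Let \(\eta = \eta_{m - r}\). If \(r < n\), then we choose \(q (a_i) = 2^{- h_i} (1 - r / n) / (1 - \eta)\) for \(i \leq m - r\) and \(q (a_i) = 1 / n\) for the other $r$ characters, and obtain
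\begin{equation} \label{eq:entropy}
\begin{split}
n H & \leq S + (n - r) \log (1 - \eta) + (n - r) \log \frac{n}{n - r} + r \log n\\
& \leq S - \lambda (n - r) \eta + \lambda r + r \log n\,.
\end{split}
\end{equation}
The last bound also holds when \(r = n\), since \(H \leq \log n\). By~\eqref{eq:encoding} and~\eqref{eq:entropy}, the length of the encoding exceeds \((H + 1) n\) by at least
\[m \log \frac{\sigma J}{m} + \lambda (n - r) \eta - r \log (N J) - \Oh{m}\,.\]

The first term is at least \(\rho (n, \sigma, m) - m \log 5\), so we need only show that \((n - r) \eta \geq r \log (N J) - \Oh{r}\). If \(N < 4\), then \(J = 1\) and \(\log (N J) < 2\). If \(N \geq 4\), then \(2^J \leq \sqrt{N}\) and \(n - r \geq n / 2\). Since $\eta$ is a sum of $r$ terms, each at least \(J 2^{- J} / (4 m)\),
\[(n - r) \eta \geq \frac{r J \sqrt{N}}{8} \geq \frac{r \sqrt{N J}}{8} \geq r \log (N J) - \Oh{r}\,. \qedhere\]
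\end{proof}

\begin{theorem} \label{thm:lower}
Let \(\sigma \geq 2\) and \(1 \leq d \leq \min (n, \sigma)\). Every adaptive prefix coder, even one given $n$ in advance and unlimited time and memory, uses at least
\[(H + 1) n + d \log \frac{\sigma}{d} + d \log \min \left( d, \log \frac{2 n}{d} \right) - \Oh{d}\]
bits on some string of length $n$ with at most $d$ distinct characters.
\end{theorem}

\begin{proof}
If \(d < \sigma\), then we apply Lemma~\ref{lem:adversary} with \(m = d\). If \(d = \sigma\), then we apply it with \(m = \sigma - 1\). In that case, let \(\mu (x) = \min (x, \log (2 n / x))\); since \(\mu (\sigma) \leq 2 \mu (m)\),
\[\rho (n, \sigma, \sigma) \leq (m + 1) (\log \mu (m) + 1) \leq \rho (n, \sigma, m) + 2 \sigma\,. \qedhere\]
\end{proof}

Together, Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the optimal worst-case excess.

\begin{corollary} \label{cor:main}
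For \(2 \leq \sigma \leq n\), the least $R$ such that some adaptive prefix coder encodes every string of length $n$ in at most \((H + 1) n + R\) bits is
\[R = \sigma \log \min \left( \sigma, \log \frac{2 n}{\sigma} \right) \pm \Oh{\sigma}\,,\]
and we can achieve this bound in $\Oh{1}$ worst-case time per character. A bound of \((H + 1) n + o (n)\) bits is achievable if and only if \(\sigma = o (n)\).
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower} with \(d = \sigma\). For the upper bound, define $\mu$ as above and let \(x = \sigma / d \geq 1\). Since \(\log (2 n / d) \leq (1 + \log x) \log (2 n / \sigma)\), we have \(\mu (d) \leq 2 x \mu (\sigma)\), so
\[\rho (n, \sigma, d) \leq \sigma \log \mu (\sigma) + (\sigma / x) \log (2 x^2) = \sigma \log \mu (\sigma) + \Oh{\sigma}\,.\]
This is \(o (n)\) when \(\sigma = o (n)\). Conversely, suppose \(\sigma \geq \epsilon n\) for some constant \(\epsilon > 0\) and infinitely many $n$. For a sufficiently small constant \(\gamma \leq \epsilon\) and large $n$, Theorem~\ref{thm:lower} with \(d = \lceil \gamma n \rceil\) gives an excess of at least \(d \log \log (1 / \gamma) - \Oh{d} = \Omega (n)\).
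\end{proof}

\section{Conclusions and Future Work} \label{sec:conclusions}

We have determined the worst-case length of adaptive prefix coding to within $\Oh{1}$ bits per distinct character, and shown that insisting on constant worst-case time costs no more than that. The main step in the upper bound was to keep a second, slightly optimistic Shannon code. When that code exists it saves enough to pay for learning the frequencies, and when it does not, the failure of Kraft's inequality lets us advance the potential almost for free. The only loss greater than $\Oh{1}$ bits per distinct character comes from not knowing which characters will appear and in which phases, and our lower bound shows that a loss of this size is unavoidable.

We have not tried to optimize the constant in the $\Oh{d}$ term, which is large in our analysis, and we make no claims about performance in practice. Our data structure also depends on being free to reorder the codewords. For adaptive alphabetic coding, where we cannot do so, the best constant-time result we know of is Gagie's bound of \((H + 2) n + o (n)\) bits for \(\sigma = o (n^{1 / 2} / \log n)\)~\cite{Gag21}.

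\begin{problem}
What is the optimal excess over \((H + 2) n\) for adaptive alphabetic prefix coding, and can it be achieved in constant time per character?
\end{problem}

\end{document}
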